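\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Nh}{\widehat{N}}
\DeclareMathOperator{\Aut}{Aut}

\title{A short proof of polynomiality for curve counts on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Do, Koyama and Mathews counted the ways of joining given boundary points of a compact surface by disjoint arcs. They showed that the count is a product of central binomial coefficients and a quasi-polynomial, and that forbidding boundary-parallel arcs leads to intersection numbers on moduli spaces of curves.

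We give a short proof of these results. Merging parallel arcs shows that the generating function is rational. Cutting along an arc shows that it is unchanged when one variable is inverted. Together, these facts leave room only for the poles of a quasi-polynomial.

The argument also covers counts refined by regions. We correct one statement, concerning boundary components without marked points.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Summary and motivation}

The number of ways to join $2m$ points on the boundary of a disc by disjoint arcs is a Catalan number. Do, Koyama and Mathews \cite{DKM} posed the same problem on a surface of genus $g$ with $n$ boundary components, carrying $b_1,\ldots,b_n$ points. They studied the number $G_{g,n}(\bb)$ of all such \emph{arc diagrams}, and the number $N_{g,n}(\bb)$ of those with no boundary-parallel arc. Their main result is that both are governed by quasi-polynomials.

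Their proof rests on a delicate recursion for $N_{g,n}$, for which pairs of pants must be counted separately. The resulting sums are evaluated with a theorem of Brion--Vergne \cite{BV}, and the answer is transferred to $G_{g,n}$ with binomial identities of Norbury--Scott \cite{NS14}. Intersection numbers come from a comparison with Norbury's recursion for lattice points \cite{Nor}. Do, He and Mathews \cite{DHM} followed the same plan for polygon diagrams, with a more elementary treatment of the sums.

In this paper we do without all of these steps. Let $h_{g,n}=\sum N_{g,n}(\bb)\,z_1^{b_1}\cdots z_n^{b_n}$. The proof runs as follows.
\begin{itemize}
\item Merging parallel arcs writes $h_{g,n}$ as a finite sum of rational functions, with poles only where $z_iz_j=1$.
\item The elementary recursion for $G_{g,n}$ shows that $h_{g,n}$ is invariant under each $z_i\mapsto 1/z_i$. This induction keeps track of nothing but a sign.
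\item A pole along $z_iz_j=1$ with $i\neq j$ would thus force one along $z_i=z_j$, where there is none. Only the poles $z_i=\pm1$ remain, and quasi-polynomiality follows.
\item The degree and the leading coefficients are read off from the largest terms of the finite sum, which are triangulations.
\end{itemize}
The one substantial result we quote is Kontsevich's formula \cite{Kon}, which serves to identify the leading coefficients with intersection numbers. Polynomiality and the degrees do not depend on it.

Each ingredient has precedents, and our contribution is the way they are combined. Lemmas \ref{lem:cut} and \ref{lem:prune} appear in \cite{DKM}, and we reprove them. The first is a form of Tutte's recursion \cite{WL}, and the second uses a matching argument of Przytycki \cite{Prz}. The finite sum is modelled on the one for ribbon graphs in \cite{Nor,MP}. There, Mulase--Penkava extract Kontsevich's formula from the leading terms, but remove the unwanted poles by a separate recursion. The symmetry $z\mapsto1/z$, and its use in locating poles, are standard in the study of loop equations: see \cite[ch.~3]{Eyn}, and \cite{Bor,BGM} for maps with faces of arbitrary topology. The passage from such rational functions to quasi-polynomials is due to Norbury--Scott \cite{NS13}; see also \cite{BoGuMi,CDM}.

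\subsection{Counts of all arc diagrams}

Precise definitions are in section \ref{sec:defs}. Both counts are symmetric in the $b_i$, and vanish when $\sum b_i$ is odd. We call $(g,n)$ \emph{stable} if it is neither $(0,1)$ nor $(0,2)$. The main theorem is \cite[thm.~1.2]{DKM}.

\begin{thm}\label{thm:G}
Let $(g,n)$ be stable. Fix the parities of $b_1,\ldots,b_n$, with even sum, and write $m_i=\lfloor b_i/2\rfloor$. There is a polynomial $P_{g,n}$ over $\Q$, of degree exactly $3g-3+2n$, such that for all $b_1,\ldots,b_n\geq0$ of these parities,
\[
G_{g,n}(\bb)=\binom{2m_1}{m_1}\cdots\binom{2m_n}{m_n}\,P_{g,n}(\bb).
\]
These polynomials together form a symmetric quasi-polynomial.
\end{thm}

\subsection{Counts without boundary-parallel arcs}

Put $\bar b=\max(b,1)$ and $\Nh_{g,n}(\bb)=N_{g,n}(\bb)/(\bar b_1\cdots\bar b_n)$. The \emph{type} of $\bb$ records whether each $b_i$ is zero, odd, or positive and even. Its \emph{support} is $J=\{i:b_i>0\}$. A type is \emph{admissible} if its support is nonempty and it has an even number of odd entries.

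\begin{thm}\label{thm:N}
Let $(g,n)$ be stable. On each admissible type, $\Nh_{g,n}(\bb)$ is a polynomial over $\Q$ in the $b_i^2$, $i\in J$, of degree exactly $3g-3+n$.
\end{thm}

\begin{thm}\label{thm:psi}
Let $d_i\geq0$, for $i\in J$, have sum $3g-3+n$. In the polynomial of theorem \ref{thm:N}, the coefficient of $\prod_{i\in J}b_i^{2d_i}$ is
\[
c_d=\frac{1}{2^{5g-6+2n}\prod_{i\in J}d_i!}\int_{\Mbar_{g,n}}\prod_{i\in J}\psi_i^{d_i}.
\]
\end{thm}

These are \cite[thms.~1.5 and 1.7]{DKM}, with one change. There, zero is grouped with the positive even numbers. We show in section \ref{sec:zero} that this makes the statement false for $(g,n)=(0,5)$. The three-way division above is the one used in \cite{DHM}, and in \cite{DKM} for refined counts. Theorem \ref{thm:G} needs no change.

\subsection{Counts refined by regions}

If a diagram cuts the surface into $r$ regions, put $t=r-(2-2g-n)-\frac12\sum b_i$. A superscript $t$ restricts a count to diagrams with that value of $t$. The next result contains \cite[thms.~1.9 and 1.10]{DKM}.

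\begin{thm}\label{thm:t}
Let $(g,n)$ be stable. On an admissible type with $k$ zero entries, $\Nh^t_{g,n}$ is a polynomial over $\Q$ in the $b_i^2$, of degree at most $3g-3+n-t+k$. It vanishes if $t<k$, and has the same top-degree terms as $\Nh_{g,n}$ if $t=k$. The count $G^t_{g,n}$ has the form given in theorem \ref{thm:G}, with a polynomial of degree at most $3g-3+2n-t$.
\end{thm}

\subsection{Structure of paper}

In section \ref{sec:decomp} we describe three ways to simplify an arc diagram. In section \ref{sec:gf} we use them to find the form of the generating functions. Theorems \ref{thm:G} to \ref{thm:psi} are proved in section \ref{sec:poly}. Section \ref{sec:regions} contains the proof of theorem \ref{thm:t} and the example concerning zero entries.

\section{Simplifying arc diagrams}\label{sec:decomp}

\subsection{Arc diagrams and regions}\label{sec:defs}

Let $S$ be a compact connected oriented surface of genus $g$, with boundary circles $B_1,\ldots,B_n$, where $n\geq1$. Mark $b_i\geq0$ points on $B_i$, numbered consecutively along the boundary orientation.

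\begin{defn}
An \emph{arc diagram} is a set of disjoint properly embedded arcs in $S$ whose endpoints are exactly the marked points. We identify diagrams related by a homeomorphism fixing $\partial S$ pointwise. The number of diagrams is $G_{g,n}(\bb)$. An arc is \emph{boundary-parallel} if it cuts off a disc, and the number of diagrams with no such arc is $N_{g,n}(\bb)$.
\end{defn}

Equivalently, we identify diagrams under orientation-preserving homeomorphisms which respect the numbering of circles and points. The empty diagram gives $G_{g,n}(\mathbf 0)=N_{g,n}(\mathbf 0)=1$.

Cutting along all the arcs divides $S$ into \emph{regions}. The \emph{sides} of a region are the copies of arcs in its boundary. Discs with one, two and three sides are \emph{monogons}, \emph{bigons} and \emph{triangles}. A \emph{punctured monogon} is an annulus with a single side, so that one of its boundary circles is an unmarked $B_i$. By passing to an innermost arc, we see that a diagram has a boundary-parallel arc if and only if it has a monogon.

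\subsection{Cutting along an arc}

Write $I=\{2,\ldots,n\}$. Counts in negative genus are zero.

\begin{lem}\label{lem:cut}
For $b_1>0$,
\begin{align*}
G_{g,n}(b_1,b_I)={}&\sum_{\substack{p,q\geq0\\p+q=b_1-2}}\Bigg(G_{g-1,n+1}(p,q,b_I)+\sum_{\substack{g_1+g_2=g\\I_1\sqcup I_2=I}}G_{g_1,|I_1|+1}(p,b_{I_1})\,G_{g_2,|I_2|+1}(q,b_{I_2})\Bigg)\\
&+\sum_{j\in I,\ b_j>0}b_j\,G_{g,n-1}(b_1+b_j-2,b_{I\setminus j}).
\end{align*}
\end{lem}

\begin{proof}
Cut along the arc $\gamma$ which starts at the first point of $B_1$. Suppose it ends at point $p+2$ of $B_1$. Then $B_1$ is replaced by two circles, carrying the $p$ points between the ends of $\gamma$ and the $q$ later points, which we renumber in order. The new surface is either connected of genus $g-1$, or has two components containing one new circle each.

Otherwise $\gamma$ ends at one of the $b_j$ points of some $B_j$, and we record which one. Then $B_1$ and $B_j$ merge into one circle, which we renumber so that the remaining points of $B_1$ come first.

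In each case the numbering locates the two copies of $\gamma$ among the marked points, so gluing them together inverts the construction.
\end{proof}

By symmetry and induction on the number of arcs, every $G_{g,n}(\bb)$ is therefore finite.

\subsection{Removing boundary-parallel arcs}

\begin{lem}\label{lem:prune}
For $(g,n)\neq(0,1)$,
\[
G_{g,n}(\bb)=\sum_{\substack{0\leq a_i\leq b_i\\a_i\equiv b_i\ (\mathrm{mod}\ 2)}}N_{g,n}(a_1,\ldots,a_n)\prod_{i=1}^n\binom{b_i}{(b_i-a_i)/2}.
\]
\end{lem}

\begin{proof}
As $S$ is not a disc, a boundary-parallel arc cuts off only one disc. This disc meets $\partial S$ in an interval, whose initial point we call \emph{opening}. All arcs inside the disc are again boundary-parallel. Hence the boundary-parallel arcs are recovered from the opening points by matching brackets around each circle: find an opening point followed by a non-opening point, join the two, discard them, and repeat.

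This procedure can be run on any set of $p_i\leq b_i/2$ points of $B_i$. It produces disjoint arcs in a collar of $B_i$, and leaves $a_i=b_i-2p_i$ points outside the discs they cut off. On these remaining points, renumbered in order, the other arcs form an arbitrary diagram with no boundary-parallel arc.
\end{proof}

\subsection{Merging parallel arcs}

In this subsection $(g,n)$ is stable.

\begin{defn}
A \emph{skeleton} $\Gamma$ is a diagram on $S$, for any $\bb$, with no monogon or bigon, in which we forget the numbering of the points but not of the circles. Its \emph{support} is that of $\bb$. The group $\Aut\Gamma$ consists of the permutations of marked points induced by orientation-preserving homeomorphisms preserving $\Gamma$ and each $B_i$. The ends of an arc $e\in\Gamma$ lie on circles $B_{e^-}$ and $B_{e^+}$.
\end{defn}

\begin{lem}\label{lem:merge}
We have
\begin{equation}\label{eq:sum}
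\sum_{\bb}\Nh_{g,n}(\bb)\,z_1^{b_1}\cdots z_n^{b_n}=\sum_\Gamma\frac1{|\Aut\Gamma|}\prod_{e\in\Gamma}\ \sum_{w_e\geq1}(z_{e^-}z_{e^+})^{w_e},
\end{equation}
where $\Gamma$ runs over all skeletons on $S$.
\end{lem}

\begin{proof}
In a diagram without monogons, the bigons link the arcs into chains of parallel arcs. No chain closes up, since $S$ is not an annulus. Replace each chain by a single arc $e$, weighted by the number $w_e$ of arcs in the chain. The other regions are unchanged, so we obtain a weighted skeleton.

Conversely, a diagram is recovered from a skeleton $\Gamma$, positive weights $w_e$, and one of the $\bar b_1\cdots\bar b_n$ choices of a first point on each marked circle. Two sets of weights and first points give the same diagram exactly when they differ by an element of $\Aut\Gamma$. This action is free, since an automorphism rotates each circle and so is trivial if it fixes the first points.
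\end{proof}

\begin{lem}\label{lem:max}
Let $J\subseteq\{1,\ldots,n\}$ be nonempty. A skeleton with support $J$ has at most $E_J=6g-6+2n+|J|$ arcs. Equality holds if and only if each region is a triangle or a punctured monogon. Such \emph{maximal} skeletons exist for every $J$.
\end{lem}

\begin{proof}
Let the skeleton have $E$ arcs. Suppose a region $R$ has $s_R$ sides and contains $k_R$ unmarked circles, and put $t_R=1-\chi(R)$. We have $\sum s_R=2E$, $\sum k_R=n-|J|$ and $\sum\chi(R)=2-2g-n+E$, so
\begin{equation}\label{eq:euler}
E_J-E=\sum_R(s_R+t_R+k_R-3)+2\sum_R(t_R-k_R).
\end{equation}
Since $S$ is connected, $s_R\geq1$. Thus $R$ has more than $k_R$ boundary circles, and $t_R\geq k_R$. Also $s_R+t_R+k_R\geq3$: a disc has $s_R\geq3$, an annulus has $t_R=1$ and $s_R+k_R\geq2$, and any other region has $t_R\geq2$. Both brackets in \eqref{eq:euler} vanish exactly when $(s_R,t_R,k_R)$ is $(3,0,0)$ or $(1,1,1)$. This proves the first two claims.

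For existence when $|J|=1$, take a disc with $4g+n-1$ sides. Glue $4g$ of them in the usual pattern for genus $g$, and glue a punctured monogon to each of the others. Then triangulate the disc, or collapse it if it is a bigon. To add an index $j$ to $J$, draw an arc from $B_j$ across its punctured monogon, which turns that region into a triangle.
\end{proof}

In particular, there are only finitely many skeletons on $S$.

\section{Generating functions}\label{sec:gf}

\subsection{Rationality}

Put
\[
x=\frac1z+z,\qquad y=\frac1z-z,\qquad\text{so that}\quad y^2=x^2-4,
\]
and similarly with subscripts. Since $1/x=z/(1+z^2)$, a power series in $1/x$ is the same thing as a power series in $z$. Define power series in $z_1,\ldots,z_n$ by
\[
f_{g,n}=\sum_\bb G_{g,n}(\bb)\prod_{i=1}^nx_i^{-b_i-1},\qquad h_{g,n}=\sum_\bb N_{g,n}(\bb)\prod_{i=1}^nz_i^{b_i}.
\]

On a disc, lemma \ref{lem:cut} reads $xf_{0,1}=1+f_{0,1}^2$, whose only power series solution is $f_{0,1}=z$. On an annulus, a nonempty diagram without boundary-parallel arcs consists of $b$ parallel arcs joining the two circles, and is determined by the partner of one point. Thus
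\begin{equation}\label{eq:annulus}
h_{0,2}=1+\frac{z_1z_2}{(1-z_1z_2)^2}.
\end{equation}

\begin{lem}\label{lem:rat}
For $(g,n)\neq(0,1)$, the series $h_{g,n}$ is a rational function whose denominator is a product of factors $1-z_iz_j$, with $i=j$ allowed. Moreover $f_{g,n}=h_{g,n}/(y_1\cdots y_n)$.
\end{lem}

\begin{proof}
For the first claim, use \eqref{eq:annulus}, or in the stable case apply $\prod_{i\in J}z_i\,\partial/\partial z_i$ to each term of the finite sum \eqref{eq:sum}, where $J$ is the support of $\Gamma$. For the second, take the coefficient of $\zeta^a$, with $a\geq0$, in
\[
\sum_{b\geq0}(\zeta+\zeta^{-1})^bx^{-b-1}=\frac{z}{(1-z\zeta)(1-z/\zeta)}.
\]
This gives $\sum_b\binom{b}{(b-a)/2}x^{-b-1}=z^a/y$. Now apply lemma \ref{lem:prune}.
\end{proof}

\subsection{Symmetry}

Call a rational function \emph{even} or \emph{odd} in $z_i$ if the substitution $z_i\mapsto1/z_i$ preserves or negates it. Thus $x_i$ is even and $y_i$ is odd.

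\begin{prop}\label{prop:sym}
For stable $(g,n)$, the function $h_{g,n}$ is even in each $z_i$.
\end{prop}

\begin{proof}
Multiply lemma \ref{lem:cut} by $x_1^{-b_1}\prod_{j\in I}x_j^{-b_j-1}$, and sum over $b_1\geq1$ and all $b_I$. For the last term we use
\[
\sum_{\substack{b_1,b_j\geq1\\b_1+b_j-2=m}}b_j\,x_1^{-b_1}x_j^{-b_j-1}=\frac{\partial}{\partial x_j}\,\frac{x_1^{-m-1}-x_j^{-m-1}}{x_1-x_j}.
\]
We obtain the following identity of rational functions:
\begin{multline}\label{eq:loop}
x_1f_{g,n}(z_1,z_I)=f_{g-1,n+1}(z_1,z_1,z_I)+\sum_{\substack{g_1+g_2=g\\I_1\sqcup I_2=I}}f_{g_1,|I_1|+1}(z_1,z_{I_1})\,f_{g_2,|I_2|+1}(z_1,z_{I_2})\\
+\sum_{j\in I}\frac{f_{g,n-1}(z_1,z_{I\setminus j})}{(x_1-x_j)^2}+\Bigg[C(z_I)-\sum_{j\in I}\frac{\partial}{\partial x_j}\frac{f_{g,n-1}(z_I)}{x_1-x_j}\Bigg].
\end{multline}
Here $C$ collects the terms of $x_1f_{g,n}$ with $b_1=0$. It is independent of $z_1$, so the square bracket is even in $z_1$.

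We now complete the square. Put
\[
W_{0,1}=f_{0,1}-\frac{x_1}2=-\frac{y_1}2,\qquad W_{0,2}=f_{0,2}+\frac1{2(x_1-x_2)^2},
\]
and $W_{g,n}=f_{g,n}$ in the stable case. Let $(g,n)\neq(0,1)$. Replacing $f$ by $W$ in the quadratic sum of \eqref{eq:loop} adds to it
\[
-x_1f_{g,n}+\sum_{j\in I}\frac{f_{g,n-1}(z_1,z_{I\setminus j})}{(x_1-x_j)^2},
\]
together with products of two correction terms, which are even. The two summands containing $W_{0,1}$ add up to $-y_1W_{g,n}$. So \eqref{eq:loop} becomes
\begin{equation}\label{eq:square}
y_1W_{g,n}=f_{g-1,n+1}(z_1,z_1,z_I)+{\sum}'\,W_{g_1,|I_1|+1}(z_1,z_{I_1})\,W_{g_2,|I_2|+1}(z_1,z_{I_2})+(\text{even in }z_1),
\end{equation}
where the prime omits those two summands.

We show by induction on $2g+n$ that $W_{g,n}$ is odd in $z_1$, and hence by symmetry in every variable. It suffices to check that the right side of \eqref{eq:square} is even in $z_1$. Each product in the primed sum has two factors which are odd by induction. The first term is absent if $g=0$. If $(g,n)=(1,1)$, it equals $y_1^{-2}+y_1^{-4}$ by \eqref{eq:annulus} and lemma \ref{lem:rat}. Otherwise $f_{g-1,n+1}=W_{g-1,n+1}$ is odd in each of its first two variables by induction, so it becomes even when they are set equal.

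Thus $W_{g,n}$ is odd in every variable. In the stable case, $h_{g,n}=y_1\cdots y_nW_{g,n}$ is therefore even.
\end{proof}

\subsection{A finite expansion}

Write an integer $\ell$ as $2\kappa-\epsilon$, with $\kappa=\lceil\ell/2\rceil$ and $\epsilon\in\{0,1\}$, and put
\[
u_\ell(z)=x^\epsilon y^{-2\kappa}=z^\ell+\text{higher powers of }z.
\]

\begin{prop}\label{prop:exp}
For stable $(g,n)$, there are rational numbers $a_\ell$, only finitely many of them nonzero, such that
\[
h_{g,n}=\sum_{\ell_1,\ldots,\ell_n\geq0}a_\ell\,u_{\ell_1}(z_1)\cdots u_{\ell_n}(z_n).
\]
\end{prop}

\begin{proof}
Write $h_{g,n}$ in lowest terms. If the irreducible polynomial $1-z_iz_j$, with $i\neq j$, divided the denominator, then by proposition \ref{prop:sym} so would $z_i-z_j$. This contradicts lemma \ref{lem:rat}. So the denominator divides a power of $\prod(1-z_i^2)=\prod z_iy_i$.

For large $M$, it follows that $(y_1\cdots y_n)^{2M}h_{g,n}$ is a Laurent polynomial which is even in each $z_i$, and hence a polynomial in the $x_i$. The functions $x^\epsilon y^{2r}$, with $r\geq0$, form a basis of $\Q[x]$, so we obtain a finite expansion with $\ell\in\Z^n$. No $\ell_i$ is negative, because $u_\ell$ begins with $z^\ell$ and $h_{g,n}$ is a power series.
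\end{proof}

\section{Polynomiality results}\label{sec:poly}

Throughout this section $(g,n)$ is stable.

\subsection{Extracting coefficients}

\begin{lem}\label{lem:coef}
Let $\kappa=\lceil\ell/2\rceil$, and write $m=\lfloor b/2\rfloor$. There are polynomials $Q_\ell$ and $P_\ell$ over $\Q$, of degrees $\kappa-1$ and $\kappa$ respectively, such that
\[
u_\ell=\sum_{\substack{b>0\\b\equiv\ell\ (\mathrm{mod}\ 2)}}b\,Q_\ell(b^2)\,z^b\quad(\ell>0),\qquad\qquad
\frac{u_\ell}{y}=\sum_{\substack{b\geq0\\b\equiv\ell\ (\mathrm{mod}\ 2)}}\binom{2m}{m}P_\ell(m)\,x^{-b-1}\quad(\ell\geq0).
\]
\end{lem}

\begin{proof}
For $\kappa\geq1$ and $m\geq0$, the coefficient of $z^{2m}$ in $y^{-2\kappa}=z^{2\kappa}(1-z^2)^{-2\kappa}$ is
\[
\binom{m+\kappa-1}{2\kappa-1}=\frac{m(m^2-1)\cdots(m^2-(\kappa-1)^2)}{(2\kappa-1)!}.
\]
This is an odd polynomial $\rho(b)$ in $b=2m$, of degree $2\kappa-1$. For odd $b>0$, the coefficient of $z^b$ in $xy^{-2\kappa}$ is $\rho(b-1)+\rho(b+1)$, which is again an odd polynomial of that degree. This gives $Q_\ell$.

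Differentiating $(1-4\xi)^{-1/2}=\sum\binom{2m}m\xi^m$ a total of $\kappa$ times, and putting $\xi=x^{-2}$, gives
\[
\binom{2\kappa}{\kappa}y^{-2\kappa-1}=\sum_{m\geq0}\binom{2m}{m}\binom m\kappa x^{-2m-1}.
\]
For $\kappa\geq1$, after multiplying by $x$, the coefficient of $x^{-2m-2}$ is
$\binom{2m+2}{m+1}\binom{m+1}{\kappa}=\binom{2m}m\frac{2(2m+1)}{\kappa}\binom m{\kappa-1}$. This gives $P_\ell$.
\end{proof}

We substitute these series into proposition \ref{prop:exp} and lemma \ref{lem:rat}, noting that $u_0=1$. For $\bb$ with support $J$, we find
\begin{equation}\label{eq:poly}
\Nh_{g,n}(\bb)=\sum_{\substack{\ell\text{ of the same}\\\text{type as }\bb}}a_\ell\prod_{i\in J}Q_{\ell_i}(b_i^2),\qquad
G_{g,n}(\bb)=\prod_{i=1}^n\binom{2m_i}{m_i}\sum_{\ell\equiv\bb\ (\mathrm{mod}\ 2)}a_\ell\prod_{i=1}^nP_{\ell_i}(m_i).
\end{equation}
This proves theorems \ref{thm:G} and \ref{thm:N}, apart from the degrees.

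\subsection{Degrees and leading terms}

For nonempty $J$ and $\lambda_i>0$, define
\[
K_J(\lambda)=\sum_\Gamma\frac1{|\Aut\Gamma|}\prod_{e\in\Gamma}\frac1{\lambda_{e^-}+\lambda_{e^+}},
\]
where $\Gamma$ runs over the maximal skeletons with support $J$. It is positive by lemma \ref{lem:max}.

\begin{prop}\label{prop:top}
On an admissible type with support $J$, the polynomial $\Nh_{g,n}$ has degree $3g-3+n$ in the $b_i^2$. The coefficients $c_d$ of its top-degree monomials $\prod b_i^{2d_i}$ satisfy
\begin{equation}\label{eq:top}
\sum_dc_d\prod_{i\in J}\frac{(2d_i)!}{\lambda_i^{2d_i+1}}=2K_J(\lambda).
\end{equation}
\end{prop}

\begin{proof}
Keep only the monomials of the given type in \eqref{eq:sum}, put $z_i=e^{-\delta\lambda_i}$, and let $\delta\to0^+$. On both sides we use the Riemann sum estimate
\[
\sum_vv^pe^{-\delta\mu v}\sim\frac{p!}{2(\delta\mu)^{p+1}}\qquad(\mu>0),
\]
where $v$ runs over the positive integers of one parity.

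On the right, only skeletons with support $J$ appear, and one with $E$ arcs contributes $O(\delta^{-E})$. Consider a maximal one. Each of its regions has all its sides on one boundary circle, so, as $S$ is connected, the arcs link up all the $B_i$ with $i\in J$. Hence the linear map taking $(w_e)$ mod $2$ to $(b_i)_{i\in J}$ mod $2$ is onto the vectors with even sum. A proportion $2^{1-|J|}$ of the parity classes of $(w_e)$ therefore give the required type. So the right side is asymptotic to $2^{1-|J|}\delta^{-E_J}K_J(\lambda)$.

In particular the polynomial is nonzero; let $D$ be its degree. Write $L(\lambda)$ for the left side of \eqref{eq:top}, which is nonzero for generic $\lambda$. For such $\lambda$, the left side of \eqref{eq:sum} is asymptotic to $2^{-|J|}\delta^{-2D-|J|}L(\lambda)$. Comparing the two gives $2D+|J|=E_J$, so that $D=3g-3+n$, and $L=2K_J$.
\end{proof}

This completes the proof of theorem \ref{thm:N}.

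\begin{proof}[Proof of theorem \ref{thm:G}]
Put $\|\ell\|=\sum\lceil\ell_i/2\rceil$. In either sum of \eqref{eq:poly}, distinct $\ell$ give distinct leading monomials, so the terms of highest degree cannot cancel. The two degrees are thus the maxima of $\|\ell\|-|J|$ and of $\|\ell\|$ respectively, over those $\ell$ in the sum with $a_\ell\neq0$.

By proposition \ref{prop:top}, the maximum of $\|\ell\|$ on an admissible type is $3g-3+n+|J|$. A parity class with even sum consists of admissible types, one of which has $|J|=n$, and possibly the vector $\mathbf 0$. So the degree of $P_{g,n}$ is $3g-3+2n$. Its symmetry follows from that of $G_{g,n}$.
\end{proof}

For example, \eqref{eq:loop} gives $h_{1,1}=1+y^{-2}+y^{-4}$. Hence $G_{1,1}(2m)=\binom{2m}m\big(1+\frac m2+\frac16\binom m2\big)$, in agreement with \cite[thm.~1.1]{DKM}.

\subsection{Intersection numbers}

Kontsevich's main identity \cite[sec.~3]{Kon} states that
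\begin{equation}\label{eq:kon}
2^{2g-2+n}\sum_T\frac1{|\Aut T|}\prod_{e\in T}\frac1{\lambda_{e^-}+\lambda_{e^+}}
=\sum_{d_1+\cdots+d_n=3g-3+n}\ \prod_{i=1}^n\frac{(2d_i-1)!!}{\lambda_i^{2d_i+1}}\int_{\Mbar_{g,n}}\psi_1^{d_1}\cdots\psi_n^{d_n}.
\end{equation}
Here $T$ runs over connected trivalent ribbon graphs of genus $g$ with $n$ numbered faces, $e^\pm$ are the faces on the two sides of an edge $e$, and $(-1)!!=1$. The class $\psi_i$ is the first Chern class of the $i$th cotangent line bundle.

\begin{proof}[Proof of theorem \ref{thm:psi}]
Shrink each $B_i$ to a point. The maximal skeletons with full support become the triangulations with $n$ numbered vertices, and these are dual to the graphs $T$. So the left side of \eqref{eq:kon} is $2^{2g-2+n}K_{\{1,\ldots,n\}}$. Comparing with \eqref{eq:top}, and using $(2d)!=2^d\,d!\,(2d-1)!!$, gives the theorem for full support.

Now let $J$ be nonempty and $j\notin J$. We claim that
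\[
K_J=\lim_{\lambda_j\to\infty}\lambda_jK_{J\cup\{j\}}.
\]
The skeletons which survive in the limit are those in which just one arc meets $B_j$. Since the arcs link up all the marked circles, this arc has only one end on $B_j$. Its two copies are then sides of one triangle, and deleting it leaves a punctured monogon. This inverts the last step in the proof of lemma \ref{lem:max}, and does not change the automorphism group, so the claim holds.

On the left of \eqref{eq:top}, the same limit selects the terms with $d_j=0$. Removing indices one at a time gives the theorem for every $J$.
\end{proof}

An analogous formula for ribbon graphs with univalent vertices is proved in \cite[sec.~2.4]{DGZZ}.

\section{Refinements and zero entries}\label{sec:regions}

\subsection{Keeping track of regions}

\begin{proof}[Proof of theorem \ref{thm:t}]
Each cut along an arc raises the Euler characteristic by one, so $t=\sum_R(1-\chi(R))$. Give each diagram the weight $\beta^t$. Cutting along an arc does not change the regions. Deleting the side of a monogon, or merging the sides of a bigon, removes one disc and preserves the topology of the other regions. Hence lemmas \ref{lem:cut}, \ref{lem:prune} and \ref{lem:merge} hold with weights.

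The series $f_{0,1}$ is unchanged, and the constant term in \eqref{eq:annulus} becomes $\beta$, so that $f_{0,2}(z,z)=\beta y^{-2}+y^{-4}$ is still even. Section \ref{sec:gf} therefore applies with coefficients in $\Q[\beta]$. Taking the coefficient of $\beta^t$ gives \eqref{eq:poly} for the refined counts.

By \eqref{eq:euler}, a nonempty skeleton with $k$ unmarked circles has $t\geq k$ and at most $E_J-2(t-k)$ arcs, and the maximal ones have $t=k$. The comparison in proposition \ref{prop:top} now gives the claims about $\Nh^t_{g,n}$.

It follows that $\|\ell\|\leq3g-3+2n-t$ for each $\ell\neq\mathbf 0$ with $a_\ell\neq0$. The term $\ell=\mathbf 0$ comes from the empty diagram, so it occurs only for $t=2g+n-1$, when this bound is $g+n-2\geq0$. This gives the claim about $G^t_{g,n}$.
\end{proof}

\subsection{Zero differs from the other even numbers}\label{sec:zero}

\begin{prop}
No single symmetric polynomial of degree $2$ in the $b_i^2$ agrees with $\Nh_{0,5}$ at all nonzero vectors with even entries.
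\end{prop}

\begin{proof}
Suppose there were one. On $\Mbar_{0,5}$ we have $\int\psi_1^2=1$ and $\int\psi_1\psi_2=2$. So by theorem \ref{thm:psi},
\[
\Delta(b_1,b_2)=\Nh_{0,5}(b_1,b_2,0,0,0)-\tfrac1{32}(b_1^4+b_2^4)-\tfrac18b_1^2b_2^2
\]
would be an affine function of $b_1^2+b_2^2$, for even $(b_1,b_2)\neq(0,0)$.

To compute it, draw a diagram on a disc or annulus, and distribute the unmarked circles among its regions so that every monogon receives at least one. A disc with two points has one diagram, with two monogons. A disc with four points has two diagrams, each with two monogons and one other region. An annulus with two points on each circle has two diagrams consisting of two bigons, and four consisting of two monogons and one other region. Thus
\begin{align*}
N_{0,5}(2,0,0,0,0)&=2^4-2=14,\\
N_{0,5}(4,0,0,0,0)&=2(3^4-2\cdot2^4+1)=100,\\
N_{0,5}(2,2,0,0,0)&=2\cdot2^3+4(3^3-2\cdot2^3+1)=64.
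\end{align*}
These give $\Delta(2,0)=13/2$, $\Delta(4,0)=17$ and $\Delta(2,2)=13$. An affine function of $b_1^2+b_2^2$ taking the first two values would have $\Delta(2,2)=10$.
\end{proof}

\addcontentsline{toc}{section}{References}
\small
\begin{thebibliography}{99}

\bibitem{Bor} G. Borot, \emph{Formal multidimensional integrals, stuffed maps, and topological recursion}, Ann. Inst. Henri Poincar\'e D \textbf{1} (2014), 225--264.

\bibitem{BGM} G. Borot, A. Giacchetto and L. Merkens, \emph{A bijective topological recursion for maps}, arXiv:2608.00117.

\bibitem{BoGuMi} J. Bouttier, E. Guitter and G. Miermont, \emph{Enumeration of maps with tight boundaries and the Zhukovsky transformation}, arXiv:2406.13528.

\bibitem{BV} M. Brion and M. Vergne, \emph{Lattice points in simple polytopes}, J. Amer. Math. Soc. \textbf{10} (1997), 371--392.

\bibitem{CDM} A. Chaudhuri, N. Do and E. Moskovsky, \emph{Local topological recursion governs the enumeration of lattice points in $\Mbar_{g,n}$}, arXiv:1906.06964.

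\bibitem{DGZZ} V. Delecroix, E. Goujard, P. Zograf and A. Zorich, \emph{Masur--Veech volumes, frequencies of simple closed geodesics and intersection numbers of moduli spaces of curves}, arXiv:2011.05306.

\bibitem{DHM} N. Do, J. He and D. V. Mathews, \emph{Counting non-crossing permutations on surfaces of any genus}, Electron. J. Combin. \textbf{28} (2021), no.~4, P4.9.

\bibitem{DKM} N. Do, M. A. Koyama and D. V. Mathews, \emph{Counting curves on surfaces}, Internat. J. Math. \textbf{28} (2017), no.~2, 1750012. Statements and theorem numbers are quoted from the preprint arXiv:1512.08853.

\bibitem{Eyn} B. Eynard, \emph{Counting surfaces}, Progress in Mathematical Physics 70, Birkh\"auser, 2016.

\bibitem{Kon} M. Kontsevich, \emph{Intersection theory on the moduli space of curves and the matrix Airy function}, Comm. Math. Phys. \textbf{147} (1992), 1--23.

\bibitem{MP} M. Mulase and M. Penkava, \emph{Topological recursion for the Poincar\'e polynomial of the combinatorial moduli space of curves}, Adv. Math. \textbf{230} (2012), 1322--1339.

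\bibitem{Nor} P. Norbury, \emph{Counting lattice points in the moduli space of curves}, Math. Res. Lett. \textbf{17} (2010), 467--481.

\bibitem{NS13} P. Norbury and N. Scott, \emph{Polynomials representing Eynard--Orantin invariants}, Q. J. Math. \textbf{64} (2013), 515--546.

\bibitem{NS14} P. Norbury and N. Scott, \emph{Gromov--Witten invariants of $\mathbb{P}^1$ and Eynard--Orantin invariants}, Geom. Topol. \textbf{18} (2014), 1865--1910.

\bibitem{Prz} J. H. Przytycki, \emph{Fundamentals of Kauffman bracket skein modules}, Kobe J. Math. \textbf{16} (1999), 45--66.

\bibitem{WL} T. R. S. Walsh and A. B. Lehman, \emph{Counting rooted maps by genus I}, J. Combin. Theory Ser. B \textbf{13} (1972), 192--218.

\end{thebibliography}

\end{document}
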